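\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\coll}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Between Many Shapes: Sharp Bounds and a\\ Near-Quadratic Algorithm for the Hausdorff Middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that several shapes have pairwise Hausdorff distance at most~$1$. How close can one shape be to all of them, and how quickly can we find it? For polygons of total complexity~$n$, we compute an optimal middle shape exactly in $O(n^2\log^4 n)$ time. The previous bound was $O(n^6)$, and the output can have quadratic size. For convex shapes, the best possible guarantee on the distance was known in the plane, where it is about $0.6068$. We determine it exactly in three dimensions, where it is about $0.6650$, and prove that in dimension~$d$ it is $1-\frac32d^{-2/3}+\frac32d^{-1}+O(d^{-4/3})$.
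\end{abstract}

\section{Introduction}

Let $D_r$ be the closed ball of radius $r$ around the origin of $\R^d$. We call the Minkowski sum $A\oplus D_r$ a \emph{dilation} of~$A$. The \emph{Hausdorff distance} of two nonempty compact sets is
\[
 d_H(A,B):=\min\{\,r\mid A\subseteq B\oplus D_r\text{ and }B\subseteq A\oplus D_r\,\}.
\]
A \emph{Hausdorff middle} of a collection $\coll=\{A_1,\dots,A_m\}$ of such sets is a set $S$ that attains
\[
 \alpha(\coll):=\min_S\max_i d_H(A_i,S).
\]
Every set within distance $r$ of all $A_i$ lies in $T_r:=\bigcap_i(A_i\oplus D_r)$. Consequently,
\begin{equation}\label{eq:criterion}
 \alpha(\coll)\le r\quad\Longleftrightarrow\quad A_1\cup\dots\cup A_m\subseteq T_r\oplus D_r,
\end{equation}
and $T_{\alpha(\coll)}$ is the maximal middle.

The Hausdorff distance is a standard tool for matching shapes~\cite{ast,abb}. Its middles were studied by van Kreveld, Miltzow, Ophelders, Sonke and Vermeulen~\cite{source}, from whom we take the description above. They show that two sets at distance $1$ always have $\alpha(\coll)=1/2$, which settles that case. For more sets with pairwise distances at most $1$, the value can be as large as $1$, and they prove two theorems. The first says that convex sets in the plane satisfy the tight bound $\alpha(\coll)\le\alpha^*\approx0.6068$, which they name the \emph{magic value}. The second says that the middle of polygons with total complexity $n$ can be computed in $O(n^6)$ time, and $(1+\eps)$-approximated in $O(n^2\log^2n\log1/\eps)$ time. Later work developed the morph between two shapes~\cite{kogel}. We know of no earlier improvement of either theorem, and in this paper we strengthen both.

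In Section~\ref{sec:convex} we study the magic value $\alpha_d^*$ of $\R^d$: the supremum of $\alpha(\coll)$ over finite collections of compact convex sets in $\R^d$ with pairwise distances at most~$1$. If all sets are single points, Jung's theorem~\cite{jung} gives the tight bound $\sqrt{d/(2d+2)}$, which stays below $1/\sqrt2$. General convex sets behave differently. We give an exact expression for $\alpha_3^*\approx0.6650$, and prove matching upper and lower bounds showing that
\[
 \alpha_d^*=1-\tfrac32d^{-2/3}+\tfrac32d^{-1}+O(d^{-4/3}).
\]

In Section~\ref{sec:algo} we return to polygons in the plane, which need not be convex, and reduce the time for exact computation from $O(n^6)$ to $O(n^2\log^4n)$. The algorithm is deterministic and does not assume general position. The maximal middle of two simple polygons can already have $\Omega(n^2)$ components~\cite{source}, so only the logarithmic factors can be improved.

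The two sections use different kinds of argument. The upper bounds on $\alpha_d^*$ start from a convex combination of contact directions, as in the usual proof of Jung's theorem. We combine this with an induction on the number of sets and an inequality that reduces arbitrary weights to equal ones. The lower bounds come from a game in which a point chases half-spaces. It resembles the convex body chasing of Friedman and Linial~\cite{fl}, except that we bound each step and not the total length. The algorithm uses parametric search~\cite{cole,megiddo}. This possibility was raised and left open in~\cite{source}; the technique was applied to the Hausdorff distance under translation in~\cite{ast}.

\section{The Hausdorff middle of convex sets}\label{sec:convex}

For the induction we must let the two radii in~\eqref{eq:criterion} differ. We call a pair $(R,r)$ of nonnegative numbers \emph{$k$-admissible} if the following holds in every Euclidean space. Whenever at most $k$ compact convex sets have pairwise Hausdorff distances at most $1$, and a point $x$ is within distance $1$ of each of them, some point is within distance $R$ of $x$ and within distance $r$ of each set. For example, $(0,1)$ is $k$-admissible for all $k$, and $(1/2,1/2)$ is $1$-admissible.

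\begin{lemma}\label{lem:helly}
If $(r,r)$ is $d$-admissible, then $\alpha_d^*\le r$.
\end{lemma}
\begin{proof}
Let $a\in\bigcup_iA_i$. By~\eqref{eq:criterion}, we need a common point of the ball $a+D_r$ and all sets $A_i\oplus D_r$. By Helly's theorem it suffices to consider at most $d+1$ of these convex sets. If the ball is among them, apply admissibility with $x=a$. Otherwise, choose $x$ in one of the $A_i$ involved, and apply admissibility to the others.
\end{proof}

Our bounds are expressed through two functions. For $s,v\in[-1,1]$, let
\[
 E(s,v):=sv+\sqrt{(1-s^2)(1-v^2)}=\cos(\arcsin v-\arcsin s).
\]
This is the largest inner product of two vectors of length at most $1$ whose components along a fixed unit vector are $s$ and~$v$. The function $E$ is concave, because the Gram matrices of triples of unit vectors form a convex set. The inequality of arithmetic and geometric means gives $E(s,v)\le1-(v-s)^2/2$. For $c\in[0,1]$ and $w\ge0$, let
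\[
 \Phi(c,w):=\max_{|v|\le1}\min\{E(c,v),\,cv+w\}=
 \begin{cases}
  w+c\sqrt{1-\dfrac{w^2}{1-c^2}}&\text{if }w<1-c^2,\\[1ex]
  1&\text{otherwise.}
 \end{cases}
\]
In the second case the maximum is attained at $v=c$. In the first case the two terms agree at $v=\sqrt{1-w^2/(1-c^2)}>c$, and $E(c,\cdot)$ decreases from there on. This value of $v$ is a concave decreasing function of~$c$, so $cv$ is concave. Hence $\Phi(\cdot,w)$ is concave, and increases until it reaches~$1$. Finally, let
\begin{equation}\label{eq:beta}
 f_2(c):=\Phi(c,\tfrac12),\qquad
 f_3(c):=\Phi\Bigl(c,\tfrac23f_2\bigl(\tfrac12\sqrt{1+3c^2}\bigr)\Bigr),\qquad
 \beta:=\max_{1/3\le c\le1/\sqrt3}\frac{f_3(c)}{1+c}.
\end{equation}
Since $f_3(0.4)=0.93103\ldots$, we have $\beta>0.665$. Numerically, $\beta\approx0.6650$, attained at $c\approx0.397$.

\subsection{Adding one set at a time}

We first extract a system of inequalities from a pair that is not admissible.

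\begin{lemma}\label{lem:certificate}
Let $k\ge2$ and $R>0$, and suppose that $(R,r)$ is not $k$-admissible. Then there are $c\in[0,1]$ and at most $k$ triples $(\lambda_i,s_i,v_i)\in(0,1]\times[-1,1]^2$, with $\sum_i\lambda_i=1$ and $\sum_i\lambda_is_i=c$, such that for every $i$ and every $(k-1)$-admissible pair $(R',r')$,
\begin{align}
 r+Rs_i&<E(s_i,v_i),\label{eq:first}\\
 r+Rc&<cv_i+(1-\lambda_i)r'+R'N_i,\qquad\text{where }N_i:=\sqrt{c^2-2c\lambda_is_i+\lambda_i^2}.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
Take a counterexample with $x=0$. Let $t$ minimize $\max_i\dist(t,A_i)$ over $D_R$, and let $r^*>r$ be the minimum. For each set at distance exactly $r^*$ from $t$, let $u_i$ be the unit vector pointing from $t$ to its closest point. The gradient of $\dist(\cdot,A_i)$ at $t$ is $-u_i$. By optimality, some convex combination $\mu=\sum_i\lambda_iu_i$ lies in the normal cone of $D_R$ at~$t$. We keep only the sets with $\lambda_i>0$.

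Let $c=\|\mu\|$. If $c>0$, then $e=t/R$ is a unit vector and $\mu=ce$. If $c=0$, add one dimension and let $e$ be a unit vector that projects to $t/R$. Put $s_i=\ip{e}{u_i}$. In both cases $\mu=ce$ and $\sum_i\lambda_is_i=c$, and by convexity
\[
 A_i\subseteq\{\,y\mid\ip{y}{u_i}\ge r^*+Rs_i\,\}.
\]
Choose $p_i\in A_i$ with $\|p_i\|\le1$, and put $v_i=\ip{p_i}{e}$. Then $r^*+Rs_i\le\ip{p_i}{u_i}\le E(s_i,v_i)$, which proves~\eqref{eq:first}.

The point $p_i$ is within distance $1$ of the at most $k-1$ other sets. So there is a point $t_i$ with $\|t_i-p_i\|\le R'$ and $r^*+Rs_j\le\ip{t_i}{u_j}+r'$ for all $j\ne i$. Summing with weights $\lambda_j$ gives
\begin{align*}
 r^*+Rc&\le\lambda_i\ip{p_i}{u_i}+\ip{t_i}{\mu-\lambda_iu_i}+(1-\lambda_i)r'\\
 &\le\ip{p_i}{\mu}+R'\|\mu-\lambda_iu_i\|+(1-\lambda_i)r',
\end{align*}
which proves~\eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:two}
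If $R>0$ and $r+Rc\ge f_2(c)$ for all $c\in[0,1]$, then $(R,r)$ is $2$-admissible.
\end{lemma}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:certificate} with $(R',r')=(0,1)$, and average both inequalities with weights~$\lambda_i$. Let $v=\sum_i\lambda_iv_i$. Concavity of $E$ gives $r+Rc<E(c,v)$, and $\sum_i\lambda_i(1-\lambda_i)\le1/2$ gives $r+Rc<cv+1/2$. So $r+Rc<f_2(c)$, a contradiction.
\end{proof}

This already yields $\alpha_2^*\le\max_cf_2(c)/(1+c)\approx0.6068$, in agreement with~\cite{source}. For more sets we need $R'>0$, and then $N_i$ couples $\lambda_i$ with $s_i$. The next lemma compares this term with its value in the symmetric situation $\lambda_i=1/k$, $s_i=c$. We write
\begin{equation}\label{eq:w}
 N:=\sqrt{(1-2/k)c^2+1/k^2},\qquad w:=(1-1/k)r'+R'N.
\end{equation}

\begin{lemma}\label{lem:select}
In the setting of Lemma~\ref{lem:certificate}, assume that $0<R'\le r'$. Then for every $K\ge0$ there is an index $i$ with
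\[
 (1-\lambda_i)r'+R'N_i\le w+Kc(s_i-c).
\]
\end{lemma}
\begin{proof}
We have $N\ge1/k$, and also $N\ge|1/k-c^2|$, since $N^2-(1/k-c^2)^2=c^2-c^4$. For $\kappa\ge0$, put
\[
 \tau=(1/k-c^2+\kappa)/N,\qquad\gamma=r'-R'\tau.
\]
The quantity $\gamma$ is nonnegative at $\kappa=0$ and decreases linearly in~$\kappa$. We can therefore fix $\kappa\ge0$ such that $\gamma=kK\kappa\ge0$.

Let $\delta_i=\lambda_i-1/k$ and $\xi_i=c(s_i-c)$. As $\sum_i\lambda_i\xi_i=0$ and $\sum_i\delta_i\ge0$, some index satisfies $\lambda_i\xi_i+\kappa\delta_i\ge0$. Fix this index, and omit it from $\lambda$, $\delta$ and~$\xi$. First,
\begin{equation}\label{eq:xi}
 -K\xi\le\frac{K\kappa\delta}{\lambda}=\gamma\Bigl(\delta-\frac{\delta^2}{\lambda}\Bigr).
\end{equation}
Second,
\[
 N_i^2=N^2+2\delta(1/k-c^2)+\delta^2-2\lambda\xi\le(N+\delta)^2-2(1-\tau)N\delta.
\]
Since $N+\delta\ge\lambda>0$, it follows that
\[
 N_i\le\frac{N_i^2+(N+\delta)^2}{2(N+\delta)}\le N+\tau\delta+(1-\tau)\frac{\delta^2}{N+\delta}.
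\]
We have $R'(1-\tau)\le\gamma$ and $\gamma\ge0$, so $R'(N_i-N)\le R'\tau\delta+\gamma\delta^2/\lambda$. Adding~\eqref{eq:xi} gives $R'(N_i-N)-K\xi\le r'\delta$, which is the claim.
\end{proof}

We can now remove the weights altogether.

\begin{lemma}\label{lem:key}
Let $k\ge2$ and $\alpha\ge1/2$, and suppose that $(\alpha,\alpha)$ is not $k$-admissible. Then there is a $c\in[0,1]$ with the following property. For every $(k-1)$-admissible pair with $0<R'\le r'$, and $w$ as in~\eqref{eq:w}, there is a $v\in[-1,\frac1{2\alpha}]$ such that
\begin{enumerate}
 \item[(a)] $\alpha(1+c)<cv+w$, and
 \item[(b)] if $2\alpha^2(1+c)\ge1$, then $\alpha(1+c)\le E(c,v)$, and hence $\alpha(1+c)\le\Phi(c,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:certificate}, and let $P$ be the convex hull of the points $(s_i,v_i)$. It contains a point with first coordinate~$c$. We claim that some $(s,v)\in P$ with $s\ge c$ satisfies~(a). If $c=0$, then \eqref{eq:second} and Lemma~\ref{lem:select} give $\alpha<w$, which suffices. If $c>0$, linear programming duality gives
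\[
 \max\{\,cv\mid(s,v)\in P,\ s\ge c\,\}=\min_{K\ge0}\max_i\bigl(cv_i+Kc(s_i-c)\bigr),
\]
and the right-hand side exceeds $\alpha(1+c)-w$ by \eqref{eq:second} and Lemma~\ref{lem:select}.

By~\eqref{eq:first} and concavity, this point satisfies $\alpha(1+s)<E(s,v)$. The Cauchy--Schwarz inequality gives $\alpha<E(s,v)-\alpha s\le\sqrt{(v-\alpha)^2+1-v^2}$, so $v<\frac1{2\alpha}$.

For (b), consider $(s_0,v_0)=(\frac1{2\alpha^2}-1,\frac1{2\alpha})$. Substitution shows that $E(s_0,v_0)=\alpha(1+s_0)$, and the hypothesis of (b) says that $s_0\le c$. The segment from $(s,v)$ to $(s_0,v_0)$ thus contains a point $(c,\tilde v)$ with $v\le\tilde v\le v_0$. This $\tilde v$ still satisfies (a), and it satisfies (b) by concavity.
\end{proof}

\subsection{Upper bounds on \texorpdfstring{$\alpha(\coll)$}{a(M)}}

We apply Lemma~\ref{lem:key} in two ways. In three dimensions, $(R',r')$ comes from a tangent to~$f_2$. In high dimensions, it comes from the minimality of a counterexample.

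\begin{lemma}\label{lem:upper3}
We have $\alpha_3^*\le\beta$.
\end{lemma}
\begin{proof}
The tangent to $f_2$ at $1/\sqrt3$ has slope $0.553\ldots$ and intercept $0.636\ldots$, and $f_2(1/\sqrt3)=0.9564\ldots$. By concavity, the tangent at any point of $[1/\sqrt3,1/\sqrt2)$ has slope $R'$ and intercept $r'$ with $0<R'\le r'$. Each such pair is $2$-admissible by Lemma~\ref{lem:two}.

Let $\alpha>\beta>0.665$, and suppose that $(\alpha,\alpha)$ is not $3$-admissible. Take $c$ from Lemma~\ref{lem:key}, and let $c'=\frac12\sqrt{1+3c^2}$, so that $w=\frac23(r'+R'c')$. If $c\ge0.3$, then (b) applies and gives $\alpha(1+c)\le1$. So in any case $c<1/\sqrt3$.

If $c\ge1/3$, we use the tangent at~$c'$. Then (b) gives $\alpha(1+c)\le f_3(c)$, contradicting $\alpha>\beta$.

If $c<1/3$, we use the tangent at $1/\sqrt3$. As $c'<1/\sqrt3$, we get $w<0.638$. For $c\le0.3$, part (a) gives $\alpha(1+c)<0.638+0.752c$. For $0.3<c<1/3$, part (b) gives $\alpha(1+c)\le\Phi(c,0.638)\le0.638+0.744c$. Both bounds are below $0.665(1+c)$ on their ranges, again a contradiction. Lemma~\ref{lem:helly} completes the proof.
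\end{proof}

\begin{lemma}\label{lem:upperd}
With $\eps=d^{-1/3}$, we have $\alpha_d^*\le1-\frac32\eps^2+\frac32\eps^3+O(\eps^4)$.
\end{lemma}
\begin{proof}
Let $\alpha=1-\frac32\theta^2$ with $\theta>0$ small, so that $2\alpha^2\ge1$. Suppose that $(\alpha,\alpha)$ is not $d$-admissible, and let $k$ be smallest such that it is not $k$-admissible. Then $2\le k\le d$, and we may apply Lemma~\ref{lem:key} with $R'=r'=\alpha$. Put $y=v/\alpha\le1$. Part (a) reads $N>1/k+c(1-y)$. This forces $c>0$, and squaring gives
\begin{equation}\label{eq:k}
 c\,y(2-y)>\frac2k(1+c-y)>\frac2k(1-y).
\end{equation}
In particular, $y>0$.

Write $|v-c|=\theta z$. Part (b) and $E(c,v)\le1-(v-c)^2/2$ give $\alpha c\le\theta^2(3-z^2)/2$. Thus $0\le z\le\sqrt3$ and, with absolute implied constants,
\[
 c\le\tfrac12\theta^2(3-z^2)+O(\theta^4),\qquad y\le\theta z+c+O(\theta^3).
\]
It follows that $\frac{y(2-y)}{2(1-y)}=y+\frac12y^2+O(\theta^3)\le\theta z+\frac32\theta^2+O(\theta^3)$. Now \eqref{eq:k} yields
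\[
 \eps^3\le\frac1k\le\theta^3\cdot\frac{3-z^2}2\Bigl(z+\frac32\theta\Bigr)+O(\theta^5)\le\theta^3+\frac32\theta^4+O(\theta^5).
\]
The last step uses $z(3-z^2)/2\le1-(z-1)^2$ and $(3-z^2)/2\le1-(z-1)$.

The resulting inequality is false for $\theta=\eps-\frac12\eps^2-C\eps^3$, if $C$ is a large enough constant and $d$ is large. For this $\theta$ the pair $(\alpha,\alpha)$ is therefore $d$-admissible, and Lemma~\ref{lem:helly} applies.
\end{proof}

\subsection{Lower bounds on \texorpdfstring{$\alpha(\coll)$}{a(M)}}

Fix $d\ge2$ and $0<c\le1/\sqrt d$, and let $\rho=(1-dc^2)/(d-1)$. Choose unit vectors $u_1,\dots,u_d\in\R^d$ with pairwise inner products $-\rho$. They exist and form a basis, because their Gram matrix has the eigenvalues $dc^2$ (once) and $1+\rho$. Their mean has length~$c$. By inverting the Gram matrix, we see that the vectors of the dual basis have length $1/h$, where
\begin{equation}\label{eq:h}
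 \frac1{h^2}=\frac1{d^2c^2}+\frac{(1-1/d)^2}{1-c^2}.
\end{equation}
The $i$th \emph{gap} of a point $x$ is $-\ip{x}{u_i}$, and $H_i$ is the half-space where this gap is at most~$0$. We call a point \emph{safe} if it belongs to a finite set $X$ in which every point is within distance $1$ of $X\cap H_i$, for every~$i$. In other words, starting from a safe point we can visit the half-spaces in any requested order, with one step of length at most $1$ per request.

\begin{lemma}\label{lem:safe}
Safe points have the following properties.
\begin{enumerate}
 \item A point whose gaps are all at most $h$ is safe.
 \item A point $x$ is safe if every $H_i$ that misses $x$ contains a safe point within distance $1$ of~$x$.
 \item If the point whose gaps all equal $g$ is safe, then $\alpha_d^*\ge g/(1+c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Property~1, let $X$ consist of the points obtained by replacing any subset of the positive gaps by~$0$. Each single replacement moves the point by at most $1$ along a dual basis vector. For Property~2, take $x$ together with the sets that witness the safety of the other points.

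For Property~3, let $a$ be the point and $X$ its witness. Put $A_0=\conv X$ and $A_i=\conv(X\cap H_i)$. Then $A_j\subseteq A_0\subseteq A_i\oplus D_1$ for all $i$ and $j$, so the pairwise distances are at most~$1$. Let $r=\alpha(\{A_0,\dots,A_d\})$. By~\eqref{eq:criterion}, some $t\in T_r$ has $\|t-a\|\le r$. It satisfies $\ip{t-a}{u_i}\ge g-r$ for $i=1,\dots,d$, and averaging gives $cr\ge g-r$.
\end{proof}

The mean of any $k$ of the vectors $u_i$ has length $c_k$, where $c_k^2=(1+\rho)/k-\rho$. Let $\psi_k=\arcsin c_k$. The following step enters one half-space and spends its remaining length on approaching the others.

\begin{lemma}\label{lem:step}
Let $J$ be a set of $k\ge2$ indices whose gaps all equal $g=\cos\varphi$, with $0\le\varphi\le\pi/2$, and let $i\in J$. There is a step of length $1$ that makes gap $i$ zero, increases every gap outside $J$ by $\rho\sin(\psi_k+\varphi)/c_k$, and changes the other gaps in $J$ to
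\begin{equation}\label{eq:step}
 g'=\tfrac k{k-1}\cos\psi_k\cos(\psi_k+\varphi)=(1+\rho)\bigl(g-\tan\psi_k\sqrt{1-g^2}\bigr).
\end{equation}
If $g=\Phi(c_k,w)$ with $0\le w\le1-c_k^2$, then $\sin(\psi_k+\varphi)=\sqrt{1-w^2/(1-c_k^2)}$ and $g'=\frac k{k-1}w$.
\end{lemma}
\begin{proof}
Let $\mu$ be the mean of the $u_j$ with $j\in J$. The vectors $e=\mu/c_k$ and $e'=(u_i-\mu)/\cos\psi_k$ are orthonormal. The pair $(\ip{e}{u_j},\ip{e'}{u_j})$ equals $(\sin\psi_k,\cos\psi_k)$ for $j=i$, equals $(\sin\psi_k,-\frac1{k-1}\cos\psi_k)$ for the other $j\in J$, and equals $(-\rho/c_k,0)$ for $j\notin J$. So the step $\sin(\psi_k+\varphi)e+\cos(\psi_k+\varphi)e'$ has the stated effect. The second form of $g'$ uses $\frac k{k-1}\cos^2\psi_k=1+\rho$. For the last statement, let $v=\sqrt{1-w^2/(1-c_k^2)}\ge c_k$. Then $g=E(c_k,v)$, so $\psi_k+\varphi=\arcsin v$.
\end{proof}

\begin{lemma}\label{lem:lower3}
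We have $\alpha_3^*\ge\beta$.
\end{lemma}
\begin{proof}
Let $d=3$ and $1/3\le c\le1/\sqrt3$. Then $0\le\rho\le1/3$ and $c_2^2=(1+3c^2)/4\in[1/3,1/2]$. By~\eqref{eq:h}, $h\ge\sqrt{2/3}>0.8$. We describe points by their gaps. Two applications of Lemma~\ref{lem:step} give the steps
\[
 \bigl(f_3(c),f_3(c),f_3(c)\bigr)\ \longrightarrow\ \bigl(0,f_2(c_2),f_2(c_2)\bigr)\ \longrightarrow\ (b,0,1),
\]
where
\[
 b=\frac\rho{c_2}\sqrt{1-\frac1{4(1-c_2^2)}}\le\frac13\sqrt{\frac{15}8}<0.46.
\]
From $(b,0,1)$, the step $u_3$ leads to $(b+\rho,\rho,0)\in H_3$. The step $(u_1+u_3)/(2-2\rho)$ has squared length $1/(2-2\rho)\le3/4$, and leads to $(b-\frac12,\frac\rho{1-\rho},\frac12)\in H_1$. Both destinations are safe by Property~1 of Lemma~\ref{lem:safe}. By Property~2 and the symmetry between the indices, the three displayed points are safe, from right to left. Property~3 gives $\alpha_3^*\ge f_3(c)/(1+c)$.
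\end{proof}

\begin{lemma}\label{lem:lowerd}
With $\eps=d^{-1/3}$, we have $\alpha_d^*\ge1-\frac32\eps^2+\frac32\eps^3-O(\eps^4)$.
\end{lemma}
\begin{proof}
Let $d$ be large and $c=\eps^2$. Then
\[
 \rho=\eps^3-\eps^4+O(\eps^6),\qquad h=1-\tfrac12\eps^2+\eps^3+O(\eps^4).
\]
We start with all gaps equal to a value $g_0$ chosen below, and repeatedly apply Lemma~\ref{lem:step}, with $J$ the set of indices not yet used. After $t$ steps, the unused indices have a common gap $g_t$, which does not depend on the order of the indices. Write $g_t=1-\frac12\eps^2(1+\eps z_t)$ and $\tau=t\eps$, and let $t_1=\lceil3\eps^{-1}\ln(1/\eps)\rceil$.

We first show that $g_t$ drops below $h$ within $t_1$ steps. Suppose that $t\le t_1$ and $-3-\tau\le z_t\le-1$. From $c_{d-t}^2=c^2+(1+\rho)\frac t{d(d-t)}$ and the definition of $z_t$ we get
\begin{align*}
 \tan\psi_{d-t}&=\eps^2\bigl(1+\tfrac12\eps\tau+O(\eps^2(1+\tau)^2)\bigr),\\
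 \sqrt{1-g_t^2}&=\eps\bigl(1+\tfrac12\eps z_t+O(\eps^2(1+\tau)^2)\bigr).
\end{align*}
Substitution in~\eqref{eq:step} gives $z_{t+1}=z_t+\eps(2+\tau+z_t)+O(\eps^2(1+\tau)^2)$. So $\zeta_t:=z_t+3+t\eps$ satisfies
\[
 \zeta_{t+1}\ge(1+\eps)\zeta_t-C_1\eps^2(1+t\eps)^2
\]
for an absolute constant~$C_1$. There is an absolute constant $C_2$ with
\[
 \sum_{t\ge0}C_1\eps^2(1+t\eps)^2(1+\eps)^{-t-1}\le C_2\eps.
\]
Choose $z_0=-3+(C_2+1)\eps$. By induction, $\zeta_t\ge\eps(1+\eps)^t>0$ as long as $t\le t_1$ and $z_0,\dots,z_{t-1}\le-1$. Since $\eps(1+\eps)^{t_1}\ge1/\eps>2+t_1\eps$, there is a first index $t_0\le t_1$ with $z_{t_0}>-1$. We have $g_{t_0}\le h$, and $g_t\le h+O(\eps^3\log\frac1\eps)\le h+c/2$ for $t<t_0$.

Each of these steps increases the gaps of the used indices by $\rho\cdot O(\eps)/c=O(\eps^2)$. Those gaps therefore remain $O(\eps\log\frac1\eps)$, which is less than~$h/2$.

We now show by backward induction that every point reached after $t\le t_0$ steps is safe. For $t=t_0$ this is Property~1 of Lemma~\ref{lem:safe}. For $t<t_0$ we check Property~2. If the index $i$ is unused, we take the next step with this index. If $i$ is used, we move by $1/2$ in the direction of $u_1+\dots+u_d$, which lowers every gap by $c/2$. We then move by at most $1/2$ along the $i$th dual basis vector to enter~$H_i$. All gaps are now at most $h$, so the destination is safe.

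The starting point is thus safe, and $\alpha_d^*\ge g_0/(1+\eps^2)=1-\frac32\eps^2+\frac32\eps^3-O(\eps^4)$.
\end{proof}

Lemmas~\ref{lem:upper3}, \ref{lem:upperd}, \ref{lem:lower3} and~\ref{lem:lowerd} together prove our first theorem.

\begin{theorem}\label{thm:magic}
The magic value of $\R^3$ is the number $\beta\approx0.6650$ defined in~\eqref{eq:beta}. As $d\to\infty$, the magic value of $\R^d$ is
\[
 \alpha_d^*=1-\tfrac32d^{-2/3}+\tfrac32d^{-1}+O(d^{-4/3}).
\]
\end{theorem}

The examples consist of $d+1$ polytopes, and admissibility does not refer to the dimension. The same bounds therefore hold, and are equally tight, for $d+1$ convex sets in a space of unrestricted dimension.

\section{Computing the Hausdorff middle of polygons}\label{sec:algo}

In this section each $A_i\subset\R^2$ is a union of possibly degenerate triangles, with $n$ triangles in total. After triangulation, this covers polygons with holes and several components. We use a real RAM on which the roots of polynomials of constant degree can be computed and compared in constant time; the exact algorithm of~\cite{source} needs such operations too. We write $\alpha=\alpha(\coll)$, $U=\bigcup_iA_i$ and $W_r=T_r\oplus D_r$.

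We first give a decision algorithm. It follows the outline of the one in~\cite{source}, but is arranged as $O(\log n)$ levels of independent overlays. We then run it at the unknown value $\alpha$, using $O(\log n)$ decisions per level.

\subsection{Decision algorithm}

A \emph{region} is a compact set whose boundary is a finite plane graph, with line segments and $x$-monotone circular arcs as edges. We store this graph, without vertices that merely subdivide an edge, and record for both sides of each edge whether they belong to the region. The \emph{features} of a region $X$ are its vertices and relatively open edges. Its \emph{size} $|X|$ is their number.

The overlay of two regions $X$ and $Y$ has size $O(|X|+|Y|+\chi)$, where $\chi$ counts the transversal crossings of their edges. To see this, cut the edges at all vertices and crossings, and identify those that coincide. All remaining contacts are tangencies between one edge of each region. Two edges have at most one tangency, and the graph of tangencies is planar, so their number is linear.

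We also need the following result of Kedem, Livne, Pach and Sharir~\cite{klps}. If $k$ compact convex sets of constant complexity in the plane have nonempty, pairwise disjoint interiors, then the union of their dilations by a common disk has size $O(k)$.

Let $F(x)=\max_i\dist(x,A_i)$, so that $T_r=\{F\le r\}$. We call $r>0$ \emph{generic} if it is neither $\alpha$ nor the value of a local minimum of~$F$. As $F$ is semialgebraic, only finitely many $r$ are not generic. For generic $r$, the set $T_r$ is the closure of its interior, and we decide whether $\alpha\le r$ as follows.

\begin{enumerate}
\item Compute $T_r$ by evaluating a binary tree of unions and intersections, of depth $O(\log n)$, whose leaves are the dilated triangles. The overlay at a node with $k$ leaves has size $O(k^2)$, so each level has total size $O(n^2)$. Compute $U$ in the same way.

\item Cut $T_r$ into $O(n^2)$ cells of constant complexity by vertical rays from its vertices. The cells are convex. Indeed, $T_r$ is built from convex sets by unions and intersections, so it lies on the inner side of each of its circular edges.

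\item Compute $W_r$ as the union of the dilated cells, using a balanced binary tree. By~\cite{klps}, the region at a node with $k$ leaves has size $O(k)$. Each transversal crossing between its two children is a vertex of this region, so their overlay has size $O(k)$ as well. Again each level has total size $O(n^2)$.

\item If $\partial U$ meets $\partial W_r$, answer no. Otherwise the overlay of $U$ and $W_r$ has size $O(n^2)$; compute it and report whether $U\subseteq W_r$.
\end{enumerate}

The answer is correct by~\eqref{eq:criterion}, because for $r>\alpha$ the set $U\subseteq T_\alpha\oplus D_\alpha$ lies in the interior of~$W_r$. We carry out all steps by plane sweeps, stopping the first sweep of Step~4 at the first contact. This takes $O(n^2\log n)$ time per level.

The algebraic complexity of the features does not grow with the level. Every edge lies on a line or circle that supports an edge of a leaf, and every vertex is a vertex of a leaf or an intersection of two such curves. A leaf in Step~3 is determined by $O(1)$ features from Step~1. Hence every geometric comparison is a \emph{test}: a first-order formula of constant size in $r$ and $O(1)$ input coordinates. By quantifier elimination, a test has $O(1)$ \emph{critical values} of $r$, computable in constant time, between which its outcome is constant.

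\begin{lemma}\label{lem:decision}
For every $r_0\ge0$, generic or not, we can decide whether $\alpha\le r_0$ in $O(n^2\log^2n)$ time.
\end{lemma}
\begin{proof}
Run the algorithm, and answer each test by its outcome immediately to the right of~$r_0$. This is the run for every $r>r_0$ that is close enough to~$r_0$. Such an $r$ is generic, and satisfies $\alpha\le r$ if and only if $\alpha\le r_0$.
\end{proof}

\subsection{Exact computation}

We first check whether $\alpha=0$. If not, we follow Megiddo~\cite{megiddo} and treat $r$ as a symbol. We maintain an open interval $I=(r^-,r^+)$ with $r^-<\alpha\le r^+$, initially $(0,\infty)$. To \emph{resolve} a test is to shrink $I$, using Lemma~\ref{lem:decision}, until it contains no critical value of the test. Everything computed so far is then valid for all generic $r\in I$.

A \emph{batch of size $M$} is a collection of independent sorting tasks and binary searches whose comparisons are tests, with $M$ items and searches in total. The next lemma is Cole's technique~\cite{cole}; we recall its proof.

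\begin{lemma}\label{lem:batch}
A batch of size $M$, with $M$ and all list lengths polynomial in $n$, can be executed in $O(M\log n)$ time plus $O(\log n)$ calls to the decision algorithm.
\end{lemma}
\begin{proof}
Sort with networks of logarithmic depth~\cite{aks}, and replace each test by a chain of $O(1)$ comparisons of $\alpha$ with critical values. Give weight $4^{-j}$ to each comparison at depth $j$ whose inputs are ready. One call at the weighted median settles at least half of the total weight. A settled comparison makes at most two deeper ones ready, so the total weight drops by at least a quarter. It starts at $O(M)$, and each weight is at least $n^{-O(1)}$. There are thus $O(\log n)$ rounds, each taking $O(M)$ time besides the call.
\end{proof}

It remains to express the sweeps as batches. We use the hereditary segment tree of Chazelle, Edelsbrunner, Guibas and Sharir~\cite{cegs}, in a form that allows arcs and arbitrary degeneracies.

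\begin{lemma}\label{lem:overlay}
Let $X$ and $Y$ be symbolically given regions of total size at most $L=n^{O(1)}$. Each of the following tasks takes $O(1)$ batches of size $O(L\log n)$, and $O(L\log^2n)$ further time:
\begin{enumerate}
 \item[(a)] deciding whether $\partial X$ meets $\partial Y$;
 \item[(b)] finding the first feature of $X$ hit by each of $O(L)$ vertical rays;
 \item[(c)] computing the overlay, union and intersection of $X$ and $Y$, if the overlay has size $O(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort the $x$-coordinates of all vertices. Build a balanced tree whose leaves are the distinct coordinates and the open intervals between them. Each node represents an interval, and the vertical slab over it. A feature is \emph{long} at the highest nodes whose intervals are covered by its projection, and \emph{short} at their proper ancestors. It is stored at $O(\log n)$ nodes in total.

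At any node, the long features of $X$ are disjoint and each separates the slab. They are therefore ordered from bottom to top. We sort them, and likewise those of $Y$, for all nodes in one batch.

Consider a feature of $Y$ stored at a node, either long or short. Its part in the slab is connected. So it lies above an initial part of the long list of $X$, meets the features in a middle part, and lies below the rest. Two binary searches find the middle part. We perform all these searches in one batch, also with $X$ and $Y$ exchanged.

Every intersecting pair is found in this way. Take a common point, and the path from the root to the leaf containing its $x$-coordinate. Each of the two features is long at one node of this path, and both are stored at the higher of these nodes. For (a), we only check whether some middle part is nonempty.

For (b), find the leaf of each ray by binary search. Then search for its origin in the long lists on the path to this leaf, and sort the $O(\log n)$ candidates along the ray.

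For (c), list the intersecting pairs; each is reported $O(\log n)$ times. Sort the intersection points, including the endpoints of overlaps, along each edge. This gives the vertices and edges of the overlay, and shows which lie on $\partial X$. For every other feature of the overlay, choose a point on it and shoot a ray upward from infinitesimally to the right of that point. If the ray hits no feature of $X$, the point is outside~$X$. Otherwise it first hits a non-vertical edge, whose lower side tells us whether the point is in~$X$. Do the same for~$Y$. We now know the membership of every feature and of both sides of every edge, and can read off the union and the intersection. A last batch of independent tests removes subdividing vertices.
\end{proof}

We now run Steps 1--4 symbolically. Constructing a leaf takes $O(1)$ tests. The overlays on one level of a tree are independent, so they share their batches. Step~2 uses part (b) of Lemma~\ref{lem:overlay} twice. We first shoot the rays from the vertices and split the edges that they hit, which gives the top edges of the cells. A downward ray from each top edge then finds the corresponding bottom edge. Step~4 uses parts (a) and~(c). The size bounds of the decision algorithm remain valid, since $I$ always contains generic values.

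In total there are $O(\log n)$ batches of size $O(n^2\log n)$. By Lemmas~\ref{lem:decision} and~\ref{lem:batch}, each takes $O(n^2\log^3n)$ time.

At the end, the algorithm gives the same answer for all generic $r\in I$. This answer is no, because $r^-<\alpha$. Hence all generic $r\in I$ are smaller than $\alpha$, and so $\alpha=r^+$. Finally, we construct $T_\alpha$ by Step~1, which does not require a generic value. We obtain our second theorem.

\begin{theorem}\label{thm:algo}
For any collection $\coll$ of polygonal sets in the plane with total complexity $n$, the value $\alpha(\coll)$ and the maximal Hausdorff middle can be computed exactly by a deterministic algorithm in $O(n^2\log^4n)$ time.
\end{theorem}

\section{Discussion and future research}

We have shown that the maximal middle of polygons can be computed in time close to its worst-case size, and we have determined how quickly the benefit of convexity disappears as the dimension grows.

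The exact value of $\alpha_d^*$ remains open for $d\ge4$. All our examples use half-spaces whose normals make equal angles, and Lemma~\ref{lem:select} suggests that this choice may be optimal in every dimension. An exact answer may also have to account for repeated visits to a half-space, which our upper bounds do not use.

The quadratic lower bound applies to writing down the middle. It does not rule out computing only the number $\alpha(\coll)$ in subquadratic time. It would also be interesting to remove the factor $\log^2n$ between decision and optimization, and to find an efficient algorithm for polyhedra in three dimensions.

\begin{thebibliography}{99}
\bibitem{ast} P.~K. Agarwal, M.~Sharir and S.~Toledo. Applications of parametric searching in geometric optimization. \emph{J. Algorithms} 17:292--318, 1994.
\bibitem{aks} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica} 3:1--19, 1983.
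\bibitem{abb} H.~Alt, B.~Behrends and J.~Bl\"omer. Approximate matching of polygonal shapes. \emph{Ann. Math. Artif. Intell.} 13:251--265, 1995.
\bibitem{cegs} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas and M.~Sharir. Algorithms for bichromatic line-segment problems and polyhedral terrains. \emph{Algorithmica} 11:116--132, 1994.
\bibitem{cole} R.~Cole. Slowing down sorting networks to obtain faster sorting algorithms. \emph{J. ACM} 34:200--208, 1987.
\bibitem{fl} J.~Friedman and N.~Linial. On convex body chasing. \emph{Discrete Comput. Geom.} 9:293--321, 1993.
\bibitem{jung} H.~Jung. \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst. \emph{J. Reine Angew. Math.} 123:241--257, 1901.
\bibitem{klps} K.~Kedem, R.~Livne, J.~Pach and M.~Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. \emph{Discrete Comput. Geom.} 1:59--71, 1986.
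\bibitem{kogel} L.~de Kogel, M.~van Kreveld and J.~L. Vermeulen. Abstract morphing using the Hausdorff distance and Voronoi diagrams. In \emph{Proc. 30th European Symposium on Algorithms}, 2022. arXiv:2206.15339.
\bibitem{source} M.~van Kreveld, T.~Miltzow, T.~Ophelders, W.~Sonke and J.~L. Vermeulen. Between shapes, using the Hausdorff distance. \emph{Comput. Geom.} 100:101817, 2022. arXiv:2009.14719.
\bibitem{megiddo} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM} 30:852--865, 1983.
\end{thebibliography}

\end{document}
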